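\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{aside}{\begin{quote}\em}{\end{quote}}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\interior}{int}

\title{The Integrable Locus of a Curved Cartan Connection\\ on a Lie Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integral manifolds of a Cartan connection $D$ on a Lie groupoid $G$ sweep out a subgroupoid $G^D$, which Blaom studied when the infinitesimal connection $\nabla$ is flat. We describe $G^D$ with no hypothesis on the curvature. Each of its source fibres is a manifold with countably many components, swept out by the flows of $\nabla$-parallel sections. It is a Lie subgroupoid precisely when these sections span a subbundle, and an embedded one precisely when it is locally closed. Over a residual subset of the base it is cut out by the torsion of $D$ and its derivatives up to order $q$, the corank of $D$, and this order is optimal. The results extend to multiplicative distributions of any rank. We also show that $G^D$ need not be closed when $\nabla$ is flat, which corrects one assertion of Blaom's theorem.
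\end{abstract}

\section{Introduction}\label{intro}

This article concerns the symmetry that a Cartan connection retains when its curvature does not vanish. We assume the basic theory of Lie groupoids and follow the notation of \cite{Blaom16}.

Manifolds are smooth and second countable, and submanifolds are embedded unless we say otherwise. The arrows of a Lie groupoid need not form a Hausdorff space, but its base and source fibres do. Bases may be disconnected, and the dimension of a submanifold or the rank of a subbundle is only required to be locally constant.

\subsection{Cartan connections and their integral manifolds}

Let $G$ be a Lie groupoid over an $n$-dimensional manifold $M$, with source $\alpha$, target $\beta$, Lie algebroid $\g=\ker T\alpha|_M$ and anchor $\#$. We write $R_g$ for right multiplication by $g$, and $X^{\mathrm R}$ for the right-invariant vector field determined by a local section $X$ of $\g$. A \emph{Cartan connection} on $G$ is a subbundle $D\subset TG$, complementary to the source fibres, which is a subgroupoid of $TG$ with base $TM$. Its infinitesimalization is the linear connection on $\g$ given by
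\begin{equation}\label{nabla}
 \nabla_vX=[V,X^{\mathrm R}](m) \bmod D,\qquad v\in T_mM,
\end{equation}
where $V$ is any local section of $D$ with $V(m)=v$; see \cite[Theorem~4.1]{Blaom16} or \cite{CSS}.

An \emph{integral manifold} of $D$ will always have dimension $\rank D$. The \emph{integrable locus} $G^D\subset G$ is the union of all integral manifolds. Its infinitesimal counterpart $\kk\subset\g$ has fibres
\[
 \kk_m=\{X(m)\mid X \text{ is a section of $\g$ defined near $m$ with } \nabla X=0\}.
\]
The function $\dim\kk_m$ is lower semicontinuous, and $\kk$ is a subbundle exactly when this function is locally constant.

\subsection{Examples}

A parallelism $\omega$ on $M$ defines the Cartan connection $D=\ker(\beta^*\omega-\alpha^*\omega)$ on the pair groupoid. Here $G^D$ consists of the pairs of points related by a local automorphism of $\omega$. More generally, Cartan connections on transitive groupoids correspond to classical Cartan connections on principal bundles \cite[Theorem~1.1]{Blaom16}. For the connection attached to a Riemannian metric, $G^D$ is the groupoid of germs of local isometries and the parallel sections are the local Killing fields. It is flat only in the case of constant sectional curvature. Intransitive examples are given in the appendix.

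\subsection{The main theorem}

The main theorem of Blaom \cite[Theorem~1.2]{Blaom16} states that $G^D$ is a wide subgroupoid and that $\nabla$ is flat if $D$ is involutive near $M$. It also states that, for flat $\nabla$, the locus $G^D$ is a union of connected components of $G$ containing the source-connected component. This leaves the following question:
\begin{aside}
What is the structure of $G^D$ when $\nabla$ is not flat, and how much of it can be read from $\nabla$?
\end{aside}

Call a subset $Q$ of a manifold $N$ an \emph{initial submanifold} if it has a second countable manifold structure for which the inclusion is an immersion, and for which every smooth map into $N$ with values in $Q$ is smooth as a map into $Q$. A \emph{Lie subgroupoid} is the image of a second countable Lie groupoid under an injective immersive morphism.

\begin{Theorem}\label{main}
Let $D$ be any Cartan connection on a Lie groupoid $G$.
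\begin{enumerate}\itemsep=0pt
\item[$(1)$] Each source fibre $G^D_m=G^D\cap\alpha^{-1}(m)$ is an initial submanifold, with tangent space $TR_g\cdot\kk_{\beta(g)}$ at $g$. It has countably many components, and each is an orbit of the flows of the fields $X^{\mathrm R}$ with $X$ parallel. The orbits of $G^D$ are initial submanifolds of $M$, and its isotropy groups are Lie subgroups.
\item[$(2)$] $G^D$ is a Lie subgroupoid if and only if $\kk$ is a subbundle. In that case its Lie algebroid is $\kk$, and $D$ restricts to an involutive Cartan connection on $G^D$.
\item[$(3)$] $G^D$ is an embedded Lie subgroupoid if and only if it is a locally closed subset of $G$.
\item[$(4)$] If $G$ and $D$ are real-analytic, then $G^D$ is a closed embedded Lie subgroupoid.
\end{enumerate}
\end{Theorem}

So the parallel sections determine each source fibre of $G^D$ up to a countable choice of components. This is true at every point, including those where $\dim\kk$ jumps. For the flat case we obtain:

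\begin{Corollary}\label{flat}
The following are equivalent for $m\in M$: $\nabla$ is flat near $m$; $G^D$ contains a neighborhood of $m$; $G^D_m$ has Hausdorff dimension greater than $\rank\g-1$.

If $\nabla$ is flat, then $G^D$ is open and is a union of components of source fibres. It is a union of components of $G$ if, in addition, $G$ is transitive, or $G$ and $D$ are real-analytic.
\end{Corollary}

The last sentence needs an extra hypothesis of this kind. Example~\ref{ex-flat} has $\nabla$ flat and $G^D$ not closed, contrary to \cite[Theorem~1.2(2)]{Blaom16}. The argument in \cite[Section~5.5]{Blaom16} shows that the torsion of $D$ vanishes on the closure of $G^D$, but this does not provide integral manifolds through boundary points. The source-connected case is unaffected.

\subsection{Equations for the integrable locus}\label{equations}

Our second theorem locates the countably many components as well, over a generic part of $M$. Let $I_0$ be the sheaf of ideals of smooth functions on $G$ generated by the components $d\omega(V,V')$ of the torsion of $D$. Here $V,V'$ are local sections of $D$ and $\omega$ is a local one-form annihilating $D$. Let $I_{r+1}$ be generated by $I_r$ and the derivatives $Vf$, where $f\in I_r$ and $V$ is a local section of $D$. The zero set $G^{[r]}$ of $I_r$ is closed and contains $G^D$.

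On the infinitesimal side, let $\kk^r_m$ be the common kernel at $m$ of the curvature of $\nabla$ and its covariant derivatives of order at most $r$. These derivatives use an auxiliary connection on $M$, but the common kernel does not depend on it.

\begin{Theorem}\label{finite}
Let $D$ be any Cartan connection on $G$, of corank $q\geq1$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The set $M_{\reg}=\{m\mid\kk_m=\kk^{q-1}_m\}$ is open, dense and $G^D$-invariant. Over $M_\reg$, the groupoid $G^D$ is an embedded Lie subgroupoid and is open in $G^{[q]}$.
\item[$(2)$] There is a residual subset $M_0\subset M$ such that an arrow with both ends in $M_0$ lies in $G^D$ if and only if it lies in $G^{[q]}$.
\end{enumerate}
\end{Theorem}

One would like $G^D$ always to be a closed embedded Lie subgroupoid defined by finitely many such equations. The appendix shows that this is false, and that the qualifications in the two theorems are needed. Even for source-connected $G$, the locus $G^D$ may fail to be a Lie subgroupoid, or may be one without being embedded. For every $q$, neither of the orders $q-1$ and $q$ in Theorem~\ref{finite} can be lowered. Finally, `residual' cannot be replaced by `open and dense' or by `of full measure', however many derivatives are used.

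\subsection{Multiplicative distributions}

Following \cite{CSS}, a \emph{multiplicative distribution} is a subbundle $D\subset TG$, transverse to the source fibres, which is a subgroupoid of $TG$ with base $TM$. Put $\h=D\cap\g$, so that Cartan connections are the case $\h=0$. Formula~\eqref{nabla} now defines the \emph{Spencer operator} $\nabla$, with values in $(TG/D)|_M=\g/\h$. The definitions of $G^D$, $\kk$ and $G^{[r]}$ are unchanged.

Let $M^D$ be the open set of points near which every section of $\h$ is parallel. Over $M^D$ the operator $\nabla$ descends to a connection on $\g/\h$. We let $\kk^r\subset\g$ be the preimage of the common kernel of its curvature and derivatives up to order $r$.

\begin{Theorem}\label{general}
For any multiplicative distribution $D$, the locus $G^D$ is a subgroupoid with base $M^D$. Theorems~\ref{main} and~\ref{finite} hold for the restriction of $G$ to $M^D$, with `multiplicative distribution' in place of `Cartan connection'.
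\end{Theorem}

\subsection{Connections to other work}

Salazar \cite[Theorem~6.4.1]{Salazar} and Crainic, Salazar and Struchiner \cite[Theorem~3]{CSS} prove that a multiplicative distribution on a source-connected groupoid is involutive exactly when $M^D=M$ and $\kk=\g$. This is the case of Theorem~\ref{general} in which $G^D$ is all of $G$. A recent account of the curvature of Cartan connections on groupoids is \cite[Section~2]{AMS}.

The transitive case has a long history. Killing fields were constructed from the curvature, near regular points or for analytic metrics, by Nomizu \cite{Nomizu}; see also Singer \cite{Singer}. Gromov \cite{Gromov} showed that the local isometry orbits of a rigid structure of algebraic type are closed submanifolds of an open dense set. Melnick \cite{Melnick} and Pecastaing \cite{Pecastaing} treat analytic and smooth Cartan geometries respectively. For classical Cartan geometries, Theorems~\ref{main}(4) and~\ref{finite}(1) are essentially contained in these works. Our Lemma~\ref{regular} is the stabilization argument of Nomizu and Singer, and Proposition~\ref{local} adapts Cartan's technique of the graph (see \cite{Olver}).

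Theorem~\ref{main}(1)--(3) is not confined to a regular set and assumes nothing algebraic or analytic. We know of no earlier statement of it, or of Theorem~\ref{finite}(2), even in the transitive case. Its models are the closed subgroup theorem, Kobayashi's theorem on the automorphisms of a parallelism \cite{Kobayashi}, and Salem's theorem on closed complete pseudogroups of isometries \cite{Salem}. In the last two, the transformations have domains of uniform size, which ours do not. Jim\'enez, de Le\'on and Epstein show that an arbitrary subgroupoid of a Lie groupoid is a union of leaves of a singular foliation (see \cite[Theorem~3.2]{JLE}). What Theorem~\ref{main}(1) adds for $G^D$ is that the leaves come from $\nabla$ and that only countably many occur in a source fibre.

\subsection{Deforming integral manifolds}

For a general plane field the integrable locus can be wild, for instance a Cantor set of planes (Example~\ref{ex-cantor}). In Section~\ref{planes} we show that it is a countable union of submanifolds provided every first-order deformation of an integral manifold comes from a symmetry of the plane field. Section~\ref{groupoid} verifies this condition for multiplicative distributions. Theorems~\ref{main} and~\ref{finite} are then proven in Sections~\ref{proofmain} and~\ref{prooffinite}, directly in the generality of Theorem~\ref{general}.

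\section{Integral manifolds of a plane field}\label{planes}

In this section $N$ is a manifold, $D\subset TN$ is any subbundle of rank $p$ and corank $q$, and $N^D$ is the union of its integral manifolds. The flow of a vector field $\xi$ is denoted $\Phi^t_\xi$.

\subsection{Three elementary lemmas}

\begin{Lemma}\label{stay}
Let $P\subset N$ be a submanifold with $D|_P\subset TP$, and let $f\colon Z\to N$ be a smooth map whose tangent map takes values in $D$. Then $f^{-1}(P)$ is open. In particular, if $P$ is closed, then a piecewise smooth path tangent to $D$ which meets $P$ lies in $P$.
\end{Lemma}

\begin{proof}
Work in a chart in which $P$ is a linear subspace and $D$ has a frame $V_1,\dots,V_p$. A path $c$ tangent to $D$ solves an equation $\dot c=\sum a_i(t)V_i(c)$ whose right-hand side is tangent to $P$. By uniqueness of solutions, it stays in $P$ if it starts there. Apply this to the images under $f$ of short paths in $Z$.
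\end{proof}

In particular, the germ of an integral manifold through a given point is unique.

\begin{Lemma}\label{initial}
Let $Q\subset N$ be a union of countably many submanifolds $P_j$. Suppose each point of $Q$ has a neighborhood $W$ in $N$ carrying a subbundle $F\subset TW$ such that $T_zP_j=F_z$ for all $j$ and all $z\in P_j\cap W$. Then $Q$ is an initial submanifold in which each $P_j$ is open.
\end{Lemma}

\begin{proof}
Let $c$ be a smooth path in $W$ with values in $Q$. Each set $c^{-1}(P_j)$ has only countably many isolated points, and at any other point $t$ of it we have $\dot c(t)\in TP_j$. So $\dot c(t)\in F$ for all but countably many $t$, and hence for all $t$.

It follows that any smooth map $f$ with values in $Q$ is locally tangent to $F$. By Lemma~\ref{stay}, applied to $F$, each $f^{-1}(P_j)$ is open, and $f$ maps it smoothly into $P_j$. Taking for $f$ the inclusion of $P_i$ shows that the $P_j$ overlap in open subsets, with compatible smooth structures. They therefore define the required structure on $Q$.
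\end{proof}

\begin{Lemma}\label{ift}
Let $Y$ be a submanifold and $y\in Y$. Suppose a family of smooth functions vanishes on $Y$, and that the common kernel of their differentials at $y$ is contained in $T_yY$. Then their common zero set coincides with $Y$ near $y$.
\end{Lemma}

\begin{proof}
Choose finitely many of the functions whose differentials at $y$ form a basis of the annihilator of $T_yY$. Near $y$ their zero set is a submanifold which contains $Y$ and has the same dimension.
\end{proof}

\subsection{Deformations and plaques}

For a local vector field $\xi$ and $v\in D_g$, put
\[
 \delta\xi(v)=[V,\xi](g)\bmod D,
\]
where $V$ is a local section of $D$ with $V(g)=v$. This is independent of $V$, because
\begin{equation}\label{lie}
 \omega(\delta\xi(v))=(\mathcal L_\xi\omega)(v)
\end{equation}
for every one-form $\omega$ annihilating $D$.

Call $\xi$ a \emph{symmetry} if $\delta\xi=0$; equivalently, its local flow preserves $D$. Call $\xi$ a \emph{deformation at} $g\in N^D$ if $\delta\xi$ vanishes, near $g$, along the integral manifold through $g$. Let $E_g\subset T_gN$ be the space of values at $g$ of such deformations. Sections of $D$ are deformations, so $D_g\subset E_g$. We say that $D$ is \emph{unobstructed} if, for every $g\in N^D$, the space $E_g$ is spanned by $D_g$ and the values of symmetries.

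A \emph{plaque centred at} $g$ is a connected submanifold $P\ni g$ such that
\begin{equation}\label{plaque}
 P\subset N^D,\qquad T_gP=E_g,\qquad D_h\subset T_hP\subset E_h\quad\text{for all }h\in P.
\end{equation}

\begin{Lemma}
If $D$ is unobstructed, every point of $N^D$ is the centre of a plaque.
\end{Lemma}

\begin{proof}
Let $L$ be an integral manifold through $g$, and let $\xi_1,\dots,\xi_s$ be symmetries whose values at $g$ form a basis for a complement of $D_g$ in $E_g$. The map
\[
 (t,l)\mapsto\Phi^{t_1}_{\xi_1}\circ\dots\circ\Phi^{t_s}_{\xi_s}(l),\qquad t\in\R^s,\quad l\in L,
\]
embeds a connected neighborhood of $(0,g)$. Its image $P$ is a union of integral manifolds, and $T_gP=E_g$. Each tangent space of $P$ is spanned by $D$ and by pushforwards of the $\xi_i$ under local diffeomorphisms preserving $D$. These pushforwards are again symmetries, which gives~\eqref{plaque}.
\end{proof}

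\subsection{Integral manifolds of a fixed size}

Small integral manifolds may accumulate at the centre of a plaque without lying in it. The next lemma, on which Theorem~\ref{main} rests, says that integral manifolds of a fixed size cannot.

Suppose $N$ is an open subset of a Euclidean space. For $\epsilon>0$, let $N^D_\epsilon$ be the set of points $h$ such that every piecewise smooth path tangent to $D$, starting at $h$ and of length less than $\epsilon$, lies in $N^D$.

\begin{Lemma}\label{key}
Let $P$ be a plaque centred at $g$, and let $\epsilon>0$. Then all points of $N^D_\epsilon$ sufficiently close to $g$ lie in $P$.
\end{Lemma}

\begin{proof}
Choose a frame $V_1,\dots,V_p$ of $D$ near $g$, and a $q$-dimensional transversal $y\mapsto\sigma(y)$ to $D$ with $\sigma(0)=g$. The map
\[
 (x,y)\mapsto\Phi^1_{x^1V_1+\dots+x^pV_p}(\sigma(y))
\]
identifies a product $B\times O\subset\R^p\times\R^q$ of small balls about the origin with a neighborhood $W$ of $g$. The rays $t\mapsto(tx,y)$, $0\le t\le1$, are tangent to $D$. Shrinking the balls, we arrange that the rays have length less than $\epsilon/2$, that $P\cap W$ is closed in $W$, and that $D$ is transverse to each $\{x\}\times O$. Then $D$ has a frame
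\[
 U_i=\frac{\partial}{\partial x^i}+\sum_aA^a_i(x,y)\frac{\partial}{\partial y^a},\qquad\text{where}\quad\sum_ix^iA^a_i=0 .
\]

Put $Z=\{y\in O\mid B\times\{y\}\subset N^D\}$. Any two points of $B\times\{y\}$ are joined by two rays, so
\begin{equation}\label{inZ}
 N^D_\epsilon\cap W\subset B\times Z.
\end{equation}
By Lemma~\ref{stay}, a ray meeting $P$ lies in $P$. Hence $P\cap W=B\times Y$ for some $Y\subset Z$. Since $P$ is transverse to $\{0\}\times O$, the set $Y$ is a submanifold through $0$, and $T_0Y=E_g\cap(\{0\}\times\R^q)$.

We claim that $A^a_i$ vanishes on $B\times Z$. The field $\rho=\sum x^i\,\partial/\partial x^i$ is a section of $D$, and
\[
 [\rho,U_i]+U_i=\sum_a(A^a_i+\rho A^a_i)\frac{\partial}{\partial y^a}.
\]
At points of $N^D$ the left-hand side lies in $D$, so the right-hand side vanishes there. For $y\in Z$ this says $\frac{d}{dt}\big(tA^a_i(tx,y)\big)=0$, which proves the claim. In particular, $B\times\{0\}$ is an integral manifold.

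Now consider the family of functions $A^a_i(x,\cdot)$ on $O$, indexed by $a$, $i$ and $x\in B$. They vanish on $Z$, and so on $Y$. Suppose $\eta\in\R^q$ is killed by all their differentials at $0$. Then the constant field $\sum\eta^a\,\partial/\partial y^a$ has zero bracket with every $U_i$ along $B\times\{0\}$. It is therefore a deformation at $g$, whence $\eta\in T_0Y$. By Lemma~\ref{ift}, $Z=Y$ near $0$, and the lemma follows from~\eqref{inZ}.
\end{proof}

\begin{Proposition}\label{countable}
Let $D$ be an unobstructed plane field on a manifold $N$, and choose a plaque $P_g$ centred at each $g\in N^D$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Every subset $A\subset N^D$ is covered by countably many of the plaques $P_g$ with $g\in A$.
\item[$(2)$] If $N^D$ is locally closed, then it coincides with $P_g$ near each $g\in N^D$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Covering $N$ by countably many charts, we may suppose that $N$ is open in a Euclidean space.

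(1) An integral manifold through $g$ is closed in some ball about $g$. By Lemma~\ref{stay}, $g$ therefore lies in $N^D_{1/k}$ for some integer $k$. So $A$ is the union of the sets $A_k=A\cap N^D_{1/k}$. By Lemma~\ref{key}, $P_g$ contains a neighborhood of $g$ in $A_k$, for each $g\in A_k$. As $A_k$ is second countable, countably many of these neighborhoods cover it.

(2) Shrinking $N$ about $g$, we may suppose $N^D$ is closed. For a path tangent to $D$, the set of times at which it lies in $N^D$ is then closed, and it is open by Lemma~\ref{stay}. So $N^D=N^D_1$, and Lemma~\ref{key} applies.
\end{proof}

\section{Multiplicative distributions are unobstructed}\label{groupoid}

From now on $D$ is a multiplicative distribution on $G$. It is transverse to the source fibres and, by inversion, to the target fibres. Since $TR_g\cdot u$ is the product $u\,0_g$ in $TG$, we have $D_g\cap\ker T\alpha=TR_g\cdot\h_{\beta(g)}$. In the notation of the preceding section, $\nabla_vX=\delta X^{\mathrm R}(v)$.

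\subsection{Parallel sections are symmetries}

Let $\widehat G$ be the manifold of composable pairs, and let $\pi_1,\pi_2,\mu\colon\widehat G\to G$ be the two projections and the multiplication. Let $\widehat D\subset T\widehat G$ be the subbundle of composable pairs of elements of $D$. Transversality and the groupoid laws in $TG$ give two facts:
\begin{enumerate}\itemsep=0pt
\item[(a)] Each of $T\pi_1,T\pi_2,T\mu$ maps the fibres of $\widehat D$ onto fibres of $D$.
\item[(b)] A tangent vector to $\widehat G$ lies in $\widehat D$ as soon as two of its three images lie in $D$.
\end{enumerate}

\begin{Lemma}\label{symmetry}
If $X$ is a parallel local section of $\g$, then $X^{\mathrm R}$ is a symmetry of $D$.
\end{Lemma}

\begin{proof}
The field $\widehat\xi=(X^{\mathrm R},0)$ on $\widehat G$ is related to $X^{\mathrm R}$ by $\pi_1$ and by $\mu$, and to zero by $\pi_2$. Given $v\in D_g$, consider the element $\widehat v=(T\beta\cdot v,v)$ of $\widehat D$ at $(\beta(g),g)$. Let $w\in T\widehat G$ represent $\delta\widehat\xi(\widehat v)$, computed with respect to $\widehat D$. Applying~\eqref{lie} to pullbacks of forms annihilating $D$, we obtain, modulo $D$,
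\[
 T\pi_1\cdot w=\nabla_{T\beta\cdot v}X=0,\qquad T\pi_2\cdot w=0,\qquad T\mu\cdot w=\delta X^{\mathrm R}(v).
\]
By (b), $\delta X^{\mathrm R}(v)=0$.
\end{proof}

\subsection{The deformations of an integral manifold}

\begin{Proposition}\label{unobstructed}
The locus $G^D$ is a subgroupoid with base $M^D$. The distribution $D$ is unobstructed, and for $g\in G^D$,
\begin{equation}\label{Eg}
 E_g=D_g+TR_g\cdot\kk_{\beta(g)},\qquad E_g\cap\ker T\alpha=TR_g\cdot\kk_{\beta(g)}.
\end{equation}
Moreover, $\dim\kk_m$, $\dim\#\kk_m$ and $\dim\kk^r_m$ are constant along the orbits of $G^D$.
\end{Proposition}

\begin{proof}
We begin with a unit $m\in G^D$, lying on an integral manifold $H$. Since $TM\subset D$, Lemma~\ref{stay} shows that $H$ contains a neighborhood of $m$ in $M$.

Let $\xi$ be a deformation at $m$. Along $M$ we have $TG=TM\oplus\g$; let $X$ be the $\g$-component of $\xi|_M$. Then $\xi-X^{\mathrm R}$ is tangent to $M$. Any $v\in TM$ extends to a section $V$ of $D$ tangent to $M$, and $[V,\xi-X^{\mathrm R}]$ is then tangent to $M$ as well. So $\nabla_vX=\delta\xi(v)=0$ near $m$, that is, $X$ is parallel. Together with Lemma~\ref{symmetry}, this shows that $E_m=T_mM\oplus\kk_m$ and that $E_m$ is spanned by $D_m$ and the values of symmetries $X^{\mathrm R}$. We may also take $\xi=X^{\mathrm R}$ for any section $X$ of $\h$, because this is a section of $D$. Hence $m\in M^D$, and $\h_m\subset\kk_m$.

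Conversely, let $m\in M^D$ and let $X_1,\dots,X_k$ be a frame of $\h$ near $m$. The fields $X_i^{\mathrm R}$ are both sections and symmetries of $D$. So the map
\[
 (t,m')\mapsto\Phi^{t_1}_{X_1^{\mathrm R}}\circ\dots\circ\Phi^{t_k}_{X_k^{\mathrm R}}(m'),\qquad m'\in M,
\]
is tangent to $D$, and it parametrizes an integral manifold through $m$. Thus $M\cap G^D=M^D$.

Now let $g\in G^D$ be arbitrary. Both $\alpha$ and $\beta$ restrict to submersions on an integral manifold through $g$, so this manifold contains a local bisection $b$ through $g$. Right multiplication by $b$ is a diffeomorphism between open subsets of $G$. It takes $\beta(g)$ to $g$ and preserves each $X^{\mathrm R}$. It also preserves $D$, since its tangent map is multiplication by elements of $Tb\subset D$. Consequently $\beta(g)\in G^D$, and $hg\in G^D$ for every $h\in G^D$ composable with $g$. Inversion preserves $D$, so $G^D$ is a subgroupoid. The same diffeomorphism carries our description of $E_{\beta(g)}$ to $g$, which proves~\eqref{Eg} and shows that $D$ is unobstructed.

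Finally, conjugation by $b$ is an isomorphism between the restrictions of $G$ to neighborhoods of $\alpha(g)$ and $\beta(g)$. It preserves $D$, and therefore $\nabla$, $\kk$ and $\kk^r$, and it intertwines the anchors. This gives the last claim.
\end{proof}

The first assertion of Theorem~\ref{general} is now proven. In the next two sections we replace $G$ by its restriction to $M^D$, and so assume $M^D=M$. For Cartan connections this is automatic.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Fix a plaque $P_g$ centred at each $g\in G^D$. Since $D|_{P_g}\subset TP_g$, the maps $\alpha$ and $\beta$ restrict to submersions on $P_g$. By~\eqref{Eg}, $\dim P_g=n+\dim\kk_{\beta(g)}$.

\subsection{Proof that the source fibres and orbits are manifolds}

Fix $m\in M$ and put $d=\dim\kk_m$. By Proposition~\ref{unobstructed}, $\dim\kk_{\beta(h)}=d$ for all $h\in G^D_m$. So for $g\in G^D_m$ the set $Y_g=P_g\cap\alpha^{-1}(m)$ is a $d$-dimensional submanifold. By \eqref{plaque} and~\eqref{Eg} we have $T_hY_g\subset TR_h\cdot\kk_{\beta(h)}$, and equality holds by dimension. Countably many of the $Y_g$ cover $G^D_m$, by Proposition~\ref{countable}(1).

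Given $g\in G^D_m$, choose parallel sections $X_1,\dots,X_d$ whose values form a basis of $\kk_{\beta(g)}$. Near $g$ the fields $X_i^{\mathrm R}$ span a subbundle $F$ of rank $d$. Again by dimension, $F_h=TR_h\cdot\kk_{\beta(h)}$ at the points $h\in G^D_m$ near $g$. Lemma~\ref{initial} now shows that $G^D_m$ is an initial submanifold with the stated tangent spaces. Being second countable, it has countably many components.

By Lemma~\ref{symmetry}, the flows of the fields $X^{\mathrm R}$ with $X$ parallel preserve $G^D_m$. These fields span its tangent spaces, so the orbits of the flows are open and connected in $G^D_m$. They are therefore its components.

The map $\beta\colon G^D_m\to M$ has constant rank $e=\dim\#\kk_m$. Its fibre over $m$, the isotropy group of $G^D$, is thus a submanifold of $G^D_m$. It is an initial submanifold of the isotropy group of $G$, and hence a Lie subgroup. The image of $\beta$, which is the orbit of $m$, is a countable union of $e$-dimensional submanifolds with tangent spaces $\#\kk$. Lemma~\ref{initial} applies to it, with $F$ spanned locally by $e$ fields of the form $\#X$, $X$ parallel. This proves~(1).

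\subsection{Proof of the criteria (2) and (3)}

Suppose $\kk$ is a subbundle. Then $F_g=D_g+TR_g\cdot\kk_{\beta(g)}$ defines a subbundle of $TG$. The plaques are connected, so \eqref{plaque} and~\eqref{Eg} show that they are integral manifolds of $F$. By Proposition~\ref{countable}(1) and Lemma~\ref{initial}, $G^D$ is an initial submanifold with tangent bundle $F|_{G^D}$. Its source and target maps are submersions. Its other structure maps are smooth as maps into $G$, and hence as maps into $G^D$. So $G^D$ is a Lie subgroupoid with Lie algebroid $\kk$. The distribution $D$ is tangent to $G^D$, and is involutive there because its torsion vanishes on $G^D$.

Conversely, suppose $G^D$ is a Lie subgroupoid, with Lie algebroid $\mathfrak l$. Then $G^D_m$ is a second countable immersed submanifold of dimension $\dim\mathfrak l_m$. Comparing Hausdorff dimensions with~(1) gives $\dim\kk_m=\dim\mathfrak l_m$. This is locally constant, so $\kk$ is a subbundle, and~(2) is proven.

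An embedded submanifold is locally closed. Conversely, if $G^D$ is locally closed, then it coincides with $P_g$ near each of its points $g$, by Proposition~\ref{countable}(2). It is thus a submanifold, of dimension $n+\dim\kk_m$ at the unit $m$. So $\dim\kk_m$ is locally constant, and $G^D$ is a Lie subgroupoid by~(2). Its manifold structure agrees with the embedded one, both being initial. This proves~(3).

\subsection{The analytic case}

We use Nagano's theorem \cite{Nagano}: given a Lie algebra of real-analytic vector fields, each point lies on an immersed submanifold whose tangent space at every point is the set of values there of the Lie algebra. Apply it locally to the Lie algebra generated by an analytic frame of $D$. It shows that $g\in G^D$ whenever all iterated brackets of the frame lie in $D$ at $g$. The converse is clear. So $G^D$ is closed, and~(4) follows from~(3). This completes the proof of Theorem~\ref{main}.

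\subsection{Proof of Corollary~\ref{flat}}

The connection $\nabla$ is flat near $m$ exactly when $\kk_m=\g_m$. In that case the plaque $P_m$ is open in $G$. If $G^D$ contains a neighborhood of $m$, then $G^D_m$ has Hausdorff dimension $\rank\g$. By Theorem~\ref{main}(1) this Hausdorff dimension is always the integer $\dim\kk_m$, and the equivalences follow.

If $\nabla$ is flat, then all plaques are open, and so is $G^D$. The orbits of the flows in Theorem~\ref{main}(1) are then the components of the source fibres of $G$. In the analytic case $G^D$ is also closed, by Theorem~\ref{main}(4). If $G$ is transitive, then every arrow near a given $g$ has the form $h_1gh_2$ with $h_1,h_2$ near units, and hence in $G^D$. Such an arrow lies in $G^D$ only if $g$ does, so $G^D$ is closed in this case too.

\section{Proof of Theorem~\ref{finite}}\label{prooffinite}

In local coordinates on $M$, let $\nabla_j$ denote covariant differentiation in $\g/\h$ along the $j$th coordinate field. For $J=(j_1,\dots,j_l)$ with $l\ge2$, the commutator
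\[
 C_J=[\nabla_{j_1},[\nabla_{j_2},\dots,[\nabla_{j_{l-1}},\nabla_{j_l}]\dots]]
\]
is an endomorphism of $\g/\h$. It is a component of the $(l-2)$th covariant derivative of the curvature. Thus $\kk^r/\h$ is the common kernel of the $C_J$ with $2\le l\le r+2$, and $\kk\subset\kk^r$. We put $\kk^{-1}=\g$.

\subsection{Regular points}

\begin{Lemma}\label{regular}
The set $M_\reg$ is open, dense and $G^D$-invariant, and $\kk$ is a subbundle over it.
\end{Lemma}

\begin{proof}
The function $\dim\kk$ is lower semicontinuous, $\dim\kk^{q-1}$ is upper semicontinuous, and $\kk\subset\kk^{q-1}$. So if the two agree at a point, they agree and are constant near it. Invariance follows from Proposition~\ref{unobstructed}.

Every nonempty open set contains a smaller one on which all the terms of the chain
\[
 \g=\kk^{-1}\supset\kk^0\supset\dots\supset\kk^q\supset\h
\]
have constant rank. Since $\g/\h$ has rank $q$, we have $\kk^r=\kk^{r+1}$ there for some $r\le q-1$. If $X$ is a section of $\kk^{r+1}/\h$ and $2\le l\le r+2$, then
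\[
 C_J\nabla_jX=\nabla_j(C_JX)-[\nabla_j,C_J]X=0 .
\]
So $\nabla$ preserves $\kk^r/\h$. The curvature vanishes on this subbundle, because $\kk^r=\kk^{r+1}\subset\kk^0$. It is therefore spanned locally by parallel sections, and $\kk^{q-1}\subset\kk^r\subset\kk$. This proves density.
\end{proof}

\subsection{Linearizing the equations}

\begin{Lemma}\label{linear}
If $\xi\in\g_m$ satisfies $df(\xi)=0$ for all $f\in I_r$, then $\xi\in\kk^r_m$.
\end{Lemma}

\begin{proof}
Work near $m$, and let $H\supset M$ be the integral manifold through $m$. Extend the coordinate fields of $M$ to sections $V_j$ of $D$, and let $V_J$ be their iterated bracket, formed in the same way as $C_J$. It vanishes along $M$.

The vector fields tangent to both $M$ and $H$ form a Lie algebra containing the $V_j$. Its action by brackets preserves the space of vector fields that lie in $D$ along $M$. Indeed, such a field is the sum of a section of $D$, which is tangent to $H$, and a field vanishing on $M$. So this Lie algebra acts on the sections of $(TG/D)|_M=\g/\h$. By~\eqref{nabla}, $V_j$ acts as $\nabla_j$, and hence $V_J$ acts as $C_J$.

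Let $\omega$ annihilate $D$. We claim that $\omega(V_J)\in I_{l-2}$. This is clear for $l=2$. For the inductive step, we have
\[
 \omega([V_j,V_J])=V_j\big(\omega(V_J)\big)-d\omega(V_j,V_J).
\]
The first term lies in $I_{l-1}$. By induction, $V_J$ is a section of $D$ plus a combination of vector fields with coefficients in $I_{l-2}$, so the second term lies in $I_{l-2}$.

Now extend $\xi$ to a vector field and put $f=\omega(V_J)$, where $l\le r+2$. Since $V_J(m)=0$, at $m$ we have
\[
 0=df(\xi)=\omega([\xi,V_J])=-\omega(C_J\xi).
\]
As $\omega$ and $J$ were arbitrary, $\xi\in\kk^r_m$.
\end{proof}

The next lemma transports this conclusion to arrows through which no integral manifold is yet known to pass.

\begin{Lemma}\label{translate}
Let $g\in G^{[r]}$. Then $R_g$ pulls the restriction of $I_r$ to the source fibre over $\alpha(g)$ back to the restriction of $I_r$ to the source fibre over $\beta(g)$.
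\end{Lemma}

\begin{proof}
Let $\widehat I_r$ be the ideals on $\widehat G$ defined by $\widehat D$ as in Section~\ref{equations}. Let $\pi,\pi'$ be any two of the maps $\pi_1,\pi_2,\mu$. We claim that
\begin{equation}\label{ideals}
 \widehat I_r=\pi^*I_r+\pi'^*I_r ,
\end{equation}
where $\pi^*I_r$ is the ideal generated by pullbacks.

By fact (b) of Section~\ref{groupoid}, the annihilator of $\widehat D$ is generated by the forms $\pi^*\omega$ and $\pi'^*\omega$, with $\omega$ annihilating $D$. Let $V_1,\dots,V_p$ be a local frame of $D$. By fact (a), the image under $T\pi$ of a local section of $\widehat D$ has the form $\sum a_i\,(V_i\circ\pi)$, and every such expression occurs locally. Hence the values of the forms $d\pi^*\omega$ on sections of $\widehat D$ generate $\pi^*I_0$. Likewise, the derivatives of $\pi^*f$ along $\widehat D$ generate the same ideal as the functions $\pi^*(V_if)$. The same is true of $\pi'$, and~\eqref{ideals} follows by induction on $r$.

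In particular, $\pi_1^*I_r+\pi_2^*I_r=\mu^*I_r+\pi_2^*I_r$. Restrict this equality to the submanifold of pairs $(h,g)$ with $g$ fixed. There $\pi_2^*I_r$ vanishes, and what remains is the assertion of the lemma.
\end{proof}

\subsection{The local form of $G^{[q]}$}

\begin{Proposition}\label{local}
Let $g\in G^{[q]}$ and suppose $\beta(g)\in M_\reg$. Then there are an open neighborhood $W$ of $g$, a submanifold $Q\subset W$, and a relatively closed subset $C$ of the open set $\alpha(W)$, such that
\[
 G^{[q]}\cap W=Q\cap\alpha^{-1}(C),\qquad G^D\cap W=Q\cap\alpha^{-1}(\interior C).
\]
\end{Proposition}

\begin{proof}
Put $d=\dim\kk_{\beta(g)}$ and $c=\rank\g-d$. By Lemmas \ref{linear} and~\ref{translate}, the common kernel in $\ker T_g\alpha$ of the differentials of elements of $I_{q-1}$ is contained in $TR_g\cdot\kk^{q-1}_{\beta(g)}$. This space has dimension $d$, because $\beta(g)$ is regular. So there are $f_1,\dots,f_c\in I_{q-1}$ whose differentials are independent on $\ker T_g\alpha$.

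Complete $(\alpha,f_1,\dots,f_c)$ to a coordinate system by $d$ further functions, and let $W$ be a coordinate box about $g$. We take $W$ so small that $\kk$ has a parallel frame $X_1,\dots,X_d$ over $\beta(W)$. Let $Q\subset W$ be the zero set of the $f_i$. It contains $G^{[q]}\cap W$, and $\alpha\colon Q\to\alpha(W)$ is a projection with connected $d$-dimensional fibres.

The flows of the $X_i^{\mathrm R}$ preserve the source fibres. They also preserve $D$, and therefore $G^{[q]}$. Applying them successively for short times to a point of $G^{[q]}\cap W$, we obtain a $d$-dimensional submanifold of a fibre of $Q$, contained in $G^{[q]}$. So $G^{[q]}$ meets each fibre of $Q$ in a set which is open as well as closed. This gives the first formula, with $C$ relatively closed.

The submanifold $Q'=Q\cap\alpha^{-1}(\interior C)$ is contained in $G^{[q]}$. For any section $V$ of $D$, the functions $Vf_i$ belong to $I_q$ and so vanish on $Q'$. Thus $D$ is tangent to $Q'$. It is involutive there, because $I_0$ vanishes on $Q'$, and the Frobenius theorem gives $Q'\subset G^D$. Conversely, an integral manifold in $W$ lies in $G^{[q]}$ and has open image under $\alpha$, so it lies in $Q'$.
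\end{proof}

\subsection{Conclusion of the proof}

By Proposition~\ref{local}, the restriction of $G^D$ to $M_\reg$ is open in the restriction of the closed set $G^{[q]}$. It is therefore locally closed. Theorem~\ref{main}(3), applied to the restriction of $G$ to $M_\reg$, shows that it is an embedded Lie subgroupoid. Together with Lemma~\ref{regular}, this proves~(1).

For (2), cover $G^{[q]}\cap\beta^{-1}(M_\reg)$ by countably many neighborhoods $W_j$ as in Proposition~\ref{local}, with corresponding sets $C_j$. Each $C_j\setminus\interior C_j$ is nowhere dense in $M$, so
\[
 M_0=M_\reg\setminus\bigcup_j\,(C_j\setminus\interior C_j)
\]
is residual. If $g\in G^{[q]}$ has both ends in $M_0$, then $g$ lies in some $W_j$, and $\alpha(g)\in C_j$. By the choice of $M_0$ we have $\alpha(g)\in\interior C_j$, and hence $g\in G^D$. This completes the proofs of Theorems \ref{finite} and~\ref{general}.

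\appendix
\section{Sharpness of the results}

\subsection{Bundles of Abelian groups}

Let $M=\R^2$, with coordinates $(x,t)$, and let $\Lambda$ be a countable Abelian group. Regard $G=M\times\R^q\times\Lambda$ as a bundle of groups over $M$, with fibre coordinates $(y,\lambda)$. Let $a$ be a $q\times q$ matrix of one-forms on $M$, and let $\lambda\mapsto\theta_\lambda$ be an additive map from $\Lambda$ to the $\R^q$-valued one-forms on $M$. The equation
\[
 dy=ay+\theta_\lambda
\]
is additive in $(y,\lambda)$, so it defines a Cartan connection $D$ on $G$. By~\eqref{nabla}, $\nabla=d-a$. Fix a smooth function $\chi$ with $\chi(x)=0$ for $x\le0$ and $\chi'(x)>0$ for $x>0$.

\begin{Example}[a flat connection with $G^D$ not closed]\label{ex-flat}
Take $q=1$, $a=0$, $\Lambda=\Z$ and $\theta_\lambda=\lambda\chi(x)\,dt$. Then $\nabla$ is flat. An integral manifold passes through a point of the component $\lambda=1$ exactly when $\chi(x)\,dt$ is closed near its source. So $G^D$ meets this component in the proper open subset $\{x<0\}$. Replacing $\theta$ by zero gives the same $\nabla$, but $G^D=G$.
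\end{Example}

\begin{Example}[$M_0$ cannot be taken open]
Take $q=1$ and $a=0$. Let $\Lambda$ be free Abelian on generators $e_c$, $c\in\Q$, and put $\theta_{e_c}=\chi(x-c)\,dt$. Then $G^D$ meets the component $\lambda=e_c$ in $\{x<c\}$. So there is no nonempty open subset of $M$ over which $G^D$ is closed, and none over which it agrees with $G^{[r]}$ for some $r$, or with $\bigcap_rG^{[r]}$.
\end{Example}

\begin{Example}[the orders are optimal]
For any $q\ge1$, take $\Lambda=\Z$ and let $D$ be spanned by $\partial/\partial t$ and
\[
 V=\frac{\partial}{\partial x}+y_2\frac{\partial}{\partial y_1}+\dots+y_q\frac{\partial}{\partial y_{q-1}}+(ty_1+\lambda)\frac{\partial}{\partial y_q}.
\]
Then $[\partial/\partial t,V]=y_1\,\partial/\partial y_q$. Hence $I_r=(y_1,\dots,y_{r+1})$ for $r\le q-1$, while $I_q=(y_1,\dots,y_q,\lambda)$. So $G^D=G^{[q]}=M$, whereas $G^{[q-1]}=\{y=0\}$ is larger over every point of $M$. Also $\kk=0$, whereas $\kk^{q-2}_m\neq0$ for every $m$, by Lemma~\ref{linear} (or by definition, if $q=1$).
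\end{Example}

\begin{Example}[$G^D$ need not be a Lie subgroupoid]
Take $q=1$, $\Lambda=0$ and $a=\chi(x)\,dt$, so that $G$ is source-connected. Then $\dim\kk$ is $1$ where $x<0$ and $0$ where $x\ge0$, and Theorem~\ref{main}(2) applies.
\end{Example}

\subsection{Countable dense source fibres}

\begin{Example}[$G^D$ need not be embedded, and $M_0$ cannot be taken of full measure]
Let $G=\R\times\R^2$ be the source-connected action groupoid in which $(s,x,t)$ is an arrow from $(x,t)$ to $(x+s,t)$. For a smooth function $F$ on $\R^2$, put $\theta=dx-F\,dt$. The kernel $D$ of
\[
 \beta^*\theta-\alpha^*\theta=ds-\big(F(x+s,t)-F(x,t)\big)\,dt
\]
is a Cartan connection. We have $\nabla=d-F_x\,dt$, with curvature $-F_{xx}\,dx\wedge dt$.

Choose a dense open subset of $\R$ of finite measure, with components $J_1,J_2,\dots$ and complement $T$. Put
\[
 F(x,t)=\sum_k\chi_k(t)\sin(k!\,x),
\]
where $\chi_k$ is smooth, positive on $J_k$, zero elsewhere, and so small that the series converges uniformly with all its derivatives. The curvature is nonzero on a dense set, so $\kk=0$. By Theorem~\ref{main}, $G^D$ is a Lie subgroupoid with countable source fibres.

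Suppose $t\in T$ is not an endpoint of any $J_k$, and let $s\in2\pi\Q$. All but finitely many terms of the series have period $s$ in $x$, and the others vanish near $t$. So the constant bisection $s$ is an integral manifold near $(x,t)$. The countable set $G^D_{(x,t)}$ is therefore dense in the source fibre $\R$, and $G^D$ is not embedded.

All derivatives of $F$ vanish on $\R\times T$, so every arrow over this set lies in every $G^{[r]}$. By Fubini's theorem, a subset of $M$ of full measure meets some line $\R\times\{t\}$, $t\in T$, in an uncountable set. The orbits of $G^D$ are countable, so $G^D$ differs from $\bigcap_rG^{[r]}$ over that subset.
\end{Example}

\subsection{The hypotheses on $D$}

\begin{Example}\label{ex-cantor}
Let $\varphi$ be a smooth function on $\R$ whose zero set is a Cantor set $K$. On $N=\R^3$, let $D_0$ be spanned by $\partial/\partial x$ and $\partial/\partial t+x\varphi(y)\,\partial/\partial y$. The bracket of these fields is $\varphi(y)\,\partial/\partial y$, so $N^{D_0}=\R^2\times K$. This set is closed, but it is not a countable union of submanifolds.

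On the pair groupoid $G=N\times N$, the distribution $D=D_0\times D_0$ is a subgroupoid of $TG$, but its base is $D_0$ rather than $TN$. The nonempty source fibres of $G^D$ are copies of $\R^2\times K$. So the requirement in Theorem~\ref{general} that $D$ have base $TM$ cannot be dropped.
\end{Example}

\end{document}
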